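\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\npf}{\hfill$\Box$\vskip6pt}

\title{Dense spanning digraphs contained in every tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n)$ be the largest number of edges in a digraph that is contained in every tournament with $n$ vertices. Let $g(n)$ be the same maximum taken over spanning, weakly connected digraphs. In 1983 Linial, Saks and S\'os showed that $n\log_2 n-f(n)$ and $n\log_2 n-g(n)$ are at least of order $n$ and at most of order $n\log\log n$. We close this gap by proving that
$n\log_2 n-7n \le g(n) \le f(n) \le n\log_2 n-n$ for all large $n$.
We also prove that the smallest order at which every tournament can be partitioned into out-stars with $m$ vertices is $(1+o(1))m\log_2 m$. This matches a lower bound of Chen, Lu and West, whose upper bound was quadratic in $m$.
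\end{abstract}

\section{Introduction}
Our digraphs are finite and have at most one edge between any two vertices. We write $u\to v$, and say that $u$ {\em dominates} $v$, if there is an edge from $u$ to $v$. The symbol $\log$ stands for $\log_2$. A digraph $D$ is {\em $n$-unavoidable} if every tournament with $n$ vertices has a subgraph isomorphic to $D$. The oldest example is due to R\'edei \cite{Re}: the directed path with $n$ vertices is $n$-unavoidable. Havet and Thomass\'e \cite{HaTh} proved the same for all orientations of the path when $n\ge 8$. At the dense end lies $TT_k$, the transitive tournament with $k$ vertices. Stearns \cite{St} showed that it is $2^{k-1}$-unavoidable, and Erd\H{o}s and Moser \cite{ErMo} showed that it is not $n$-unavoidable when $n<2^{(k-1)/2}$. For recent work on sparse acyclic digraphs see Fox, He and Wigderson \cite{FoHeWi}.

Linial, Saks and S\'os \cite{LiSaSo} studied how many edges an unavoidable digraph can have. Let $f(n)$ be the maximum number of edges in an $n$-unavoidable digraph. Let $g(n)$ be the maximum number of edges in a weakly connected $n$-unavoidable digraph with exactly $n$ vertices. They proved that there are positive constants $c_1$ and $c_2$ such that, for large $n$,
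$$
n\log n-c_2\,n\log\log n \;\le\; g(n) \;\le\; f(n) \;\le\; n\log n-c_1 n .
$$
This leaves open the order of the second term. As far as we know, neither bound has been improved since. Our main result shows that the second term is linear, for both functions.

\begin{theo}
\label{t1}
For every $n$ we have $f(n)\ge \log n!-\frac{11}{2}n$. Furthermore,
$g(n)\ge \log n!-\frac{11}{2}n-O(\sqrt n\log n)$. Consequently, for all sufficiently large $n$,
$$
n\log n-7n \;\le\; g(n) \;\le\; f(n) \;\le\; n\log n-n .
$$
\end{theo}

The upper bound is the counting bound $f(n)\le\log n!$, which is not new. The lower bounds come from an explicit family of digraphs that are as dense as the counting bound allows, up to a constant number of edges per vertex. This fact can be stated separately. For a positive integer $d$, let $\rho(d)$ be the least $n$ for which some nonempty $n$-unavoidable digraph $D$ has at least $d|V(D)|$ edges. The bounds quoted above for $TT_{2d+1}$ give only $\rho(d)\le 4^d$.

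\begin{prop}
\label{p2}
$2^d\le\rho(d)\le 2^{d+5}$ for every $d\ge1$.
\end{prop}

The digraphs in Theorem \ref{t1} are built from small pieces of many different sizes. One may instead ask for a spanning subgraph whose components are all isomorphic to a given digraph $H$, that is, for an {\em $H$-factor}. Let $S_m$ be the star with $m$ vertices in which the center dominates the $m-1$ leaves. Let $\sigma(m)$ be the least positive multiple $n$ of $m$ such that every tournament with $n$ vertices has an $S_m$-factor. (All larger multiples then have the same property, as stars can be removed greedily.) Chen, Lu and West \cite{ChLuWe} proved that
$m\log m-m\log\log m\le\sigma(m)\le 4m^2-6m$ for large $m$. We show that their lower bound is asymptotically correct.

\begin{theo}
\label{t3}
$\sigma(m)=(1+o(1))\,m\log m$.
\end{theo}

Our main construction resembles an argument in Yuster's work on tilings with transitive tournaments \cite[Lemma 2.1]{Yu}. There, the vertices left over from one round are covered in the next by copies of $TT_k$. Each copy is found by repeated halving, and all of them are drawn from one common reservoir. An extra copy therefore enlarges the reservoir only by the few vertices it occupies, and not by the exponentially many needed to find it. (Additive accounting of this kind is also familiar from Ramsey numbers of multiple copies \cite{BuErSp}.)

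We apply additive accounting at every level {\em inside} the halving argument of \cite{St}. The result is the transitive closure of a rooted tree. If the tree is a path, we get a transitive tournament, which has only half of the density we want. If it is a complete binary tree of height $h$, the argument needs a host of order $h2^h$, and this costs $\log\log n$ edges per vertex. A tree that branches at every second level avoids both losses. For the bound on $g(n)$ and for Theorem \ref{t3} we follow Yuster and cover the leftover vertices with the help of vertices kept aside for that purpose.

Section 2 introduces the trees and two small linking devices. Theorem \ref{t1} is proved in Section 3. The known counting bounds are recalled in Section 4, where we also deduce Proposition \ref{p2}. Section 5 deals with stars, and Section 6 lists some remarks and questions.

\section{Lemmas and tools}
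We use the following fact repeatedly: a tournament with $p$ vertices has a vertex of out-degree at least $(p-1)/2$. For a digraph $D$ and an integer $b\ge1$, let $C(D,b)$ consist of $b$ vertex-disjoint copies of $D$ and one new vertex that dominates all of their vertices.

\begin{lemma}
\label{l21}
If $D$ has $m$ vertices and is $a$-unavoidable, then $C(D,b)$ is $2(a+(b-1)m)$-unavoidable.
\end{lemma}
{\bf Proof}\,
A tournament with $2(a+(b-1)m)$ vertices has a vertex $v$ with at least $a+(b-1)m$ out-neighbors. Choose $b$ copies of $D$ among these out-neighbors, one after the other. Before each choice at most $(b-1)m$ of them have been used, so at least $a$ are available. The copies and $v$ form $C(D,b)$. \npf

Let $B_0$ be a single vertex, and for $h\ge 1$ define
$$
B_h=\begin{cases} C(B_{h-1},1) & \mbox{if $h$ is odd,}\\ C(B_{h-1},2) & \mbox{if $h$ is even.}\end{cases}
$$
Thus $B_h$ is obtained from a rooted tree of height $h$ by directing an edge from every vertex to each of its descendants. The leaves have height $0$ and the root has height $h$. A vertex of height $i$ has in-degree $h-i$, and the root dominates all other vertices. Let $m_h$ be the number of vertices of $B_h$.

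\begin{lemma}
\label{l22}
For every $h\ge0$ we have $m_h\ge 2^{h/2}$, and $B_h$ has at least $(h-\frac52)m_h$ edges.
\end{lemma}
{\bf Proof}\,
Let $s_h$ be the sum of the heights of the vertices of $B_h$. Adding up the in-degrees, we see that $B_h$ has $hm_h-s_h$ edges. We have $m_0=1$ and $s_0=0$. For odd $h$ we have $m_h=m_{h-1}+1$ and $s_h=s_{h-1}+h$. For even $h\ge2$ we have $m_h=2m_{h-1}+1$ and $s_h=2s_{h-1}+h$. Induction on $j$ now gives
\begin{align*}
m_{2j}&=4\cdot2^j-3, & s_{2j}&=10\cdot 2^j-6j-10,\\
m_{2j+1}&=4\cdot2^j-2, & s_{2j+1}&=10\cdot 2^j-4j-9 .
\end{align*}
In both cases $m_h\ge2^{h/2}$ and $s_h\le\frac52m_h$. \npf

\begin{lemma}
\label{l23}
For every $h\ge0$, the digraph $B_h$ is $2^{h+2}$-unavoidable.
\end{lemma}
{\bf Proof}\,
Put $a_0=1$. For odd $h$ put $a_h=2a_{h-1}$, and for even $h\ge2$ put $a_h=2(a_{h-1}+m_{h-1})$. By Lemma \ref{l21} and induction, $B_h$ is $a_h$-unavoidable. The ratio $a_h/2^h$ does not change at an odd step. At step $h=2j+2$ it increases by
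$$
\frac{m_{2j+1}}{2^{2j+1}}=2^{1-j}-4^{-j}.
$$
Therefore
$$
\frac{a_h}{2^h}\le 1+\sum_{j\ge0}\left(2^{1-j}-4^{-j}\right)=\frac{11}{3}<4 .
$$
\npf

To make our digraph connected, we have to attach arbitrary vertices to it by a pattern of edges that does not depend on the tournament. The next lemma supplies two such patterns.

\begin{lemma}
\label{l24}
The following hold in every tournament.

\noindent
(i) Let $v,x,a,a',b,b'$ be distinct vertices, where $v$ dominates $a$ and $a'$, and $x$ dominates $b$ and $b'$. Then three of $a,a',b,b'$ can be named $p,q,s$ so that
$v\to p\to q\leftarrow s\leftarrow x$.

\noindent
(ii) Let $v,w,a,b,c$ be distinct vertices, where $v$ dominates $a$, $b$ and $c$. Then $w,a,b,c$ can be named $p,q,s,u$, in some order, so that $p\to q\to s$, $v\to q$ and $v\to u$.
\end{lemma}
{\bf Proof}\,
(i) We may assume that $a\to a'$ and $b\to b'$. If $a'\to b'$, take $(p,q,s)=(a',b',b)$. If $b'\to a'$, take $(p,q,s)=(a,a',b')$.

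(ii) Any three vertices of a tournament span a directed path, so we may assume that $a\to b\to c$. If $w\to b$, take $(p,q,s,u)=(w,b,c,a)$. If $b\to w$, take $(p,q,s,u)=(a,b,w,c)$. \npf

\section{Proof of Theorem \ref{t1}}
We first construct a disconnected digraph. For $n\ge1$ put
$$
h(n)=\max\{0,\lfloor\log n\rfloor-2\},
$$
and note that $\log n-3\le h(n)\le\log n$. The digraph $B_{h(n)}$ is $n$-unavoidable. This is trivial if $h(n)=0$, and otherwise it follows from Lemma \ref{l23}, since $2^{h(n)+2}\le n$. In particular $m_{h(n)}\le n$. Let $D_0$ be the digraph with no vertices. For $n\ge1$ let $D_n$ be the disjoint union of $B_{h(n)}$ and $D_{n-m_{h(n)}}$. Thus $D_n$ has exactly $n$ vertices.

\begin{lemma}
\label{l31}
The digraph $D_n$ is $n$-unavoidable. It has at least $\log n!-\frac{11}{2}n$ edges and at most $6\sqrt n$ components.
\end{lemma}
{\bf Proof}\,
We use induction on $n$, the case $n=0$ being trivial. Let $n\ge1$, and write $h=h(n)$ and $m=m_h$. A tournament with $n$ vertices contains $B_h$. By induction, its other $n-m$ vertices contain $D_{n-m}$. Hence it contains $D_n$.

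By Lemma \ref{l22}, the number of edges of $B_h$ is at least
$$
\left(h-\frac52\right)m\ge\left(\log n-\frac{11}{2}\right)m\ge\log\frac{n!}{(n-m)!}-\frac{11}{2}m .
$$
Adding the inductive bound for $D_{n-m}$ gives the claimed number of edges.

Finally, $m\ge2^{h/2}\ge\sqrt{n/8}$, and so
$$
\sqrt n-\sqrt{n-m}\ge\frac{m}{2\sqrt n}\ge\frac{1}{2\sqrt8}>\frac16 .
$$
The number of components is therefore at most $1+6\sqrt{n-m}\le6\sqrt n$. \npf

Lemma \ref{l31} proves the lower bound on $f(n)$. We turn to $g(n)$. Put $r=\lceil36\sqrt n\,\rceil$ and $n'=n-r-1$, and assume that $n$ is so large that $r\le(n-1)/2$.

Let $T$ be a tournament with $n$ vertices. Choose a vertex $v$ of maximum out-degree and a set $R$ of $r$ of its out-neighbors. The set $R$ is our reservoir. By Lemma \ref{l31}, the $n'$ vertices outside $R\cup\{v\}$ span a copy of $D_{n'}$. We modify this copy in four steps. Whenever vertices are taken from $R$, they are vertices that have not been taken before.

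\begin{enumerate}
\item
For each component of type $B_0$ or $B_1$, discard its edge, if it has one, and call its vertices {\em loose}.
\item
Consider a component of type $B_h$ with $h\ge2$, and let $x$ be its root. Remove from it a leaf $b'$ and the parent $b$ of $b'$. This discards $2h-1$ edges. What remains is a copy of a fixed digraph $B_h^-$, which is weakly connected since $x$ dominates all of its other vertices. Take two vertices $a,a'$ from $R$. As $x$ dominates $b$ and $b'$, Lemma \ref{l24}(i) gives a path $v\to p\to q\leftarrow s\leftarrow x$ through three of $a,a',b,b'$. Add this path, and call the fourth vertex loose. Do this for every such component.
\item
For each loose vertex $w$, take three vertices $a,b,c$ from $R$ and add the four edges given by Lemma \ref{l24}(ii).
\item
Add the edge from $v$ to every vertex of $R$ that has not been taken.
\end{enumerate}

A component treated in step 1 yields at most two loose vertices, so it uses at most six vertices of $R$. A component treated in step 2 uses five. There are at most $6\sqrt n$ components, so $R$ is large enough.

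We have obtained a spanning, weakly connected subgraph of $T$. It is the union of the following branches, any two of which have only $v$ in common:
\begin{itemize}
\item for each component $B_h$ of $D_{n'}$ with $h\ge2$, a copy of $B_h^-$ whose root is joined to $v$ by the path in Lemma \ref{l24}(i);
\item for each loose vertex, a copy of the pattern in Lemma \ref{l24}(ii);
\item single edges leaving $v$.
\end{itemize}
The number of branches of each kind is determined by $D_{n'}$ and $r$. Hence the isomorphism type of the subgraph depends only on $n$, and it is $n$-unavoidable.

At most $2\log n$ edges were discarded from each component. Since $\log n'!\ge\log n!-(r+1)\log n$, we get
$$
g(n)\ge\log n'!-\frac{11}{2}n'-12\sqrt n\log n\ge\log n!-\frac{11}{2}n-O(\sqrt n\log n).
$$

By Stirling's formula, $\log n!=n\log n-n\log e+O(\log n)$, where $1<\log e<1.45$. Hence $g(n)\ge n\log n-7n$ for large $n$. The inequality $g(n)\le f(n)$ is trivial. Lemma \ref{l41} below gives $f(n)\le\log n!$, which is at most $n\log n-n$ for large $n$. \npf

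\section{Counting bounds}
The two lemmas of this section are standard first moment estimates; see \cite{ErMo,LiSaSo} for the first and \cite{Er,ChLuWe} for the second. We include the short proofs. In a {\em random tournament} the edges are oriented independently, each way with probability $1/2$.

\begin{lemma}
\label{l41}
An $n$-unavoidable digraph with $k$ vertices has at most $\log(n!/(n-k)!)$ edges. In particular $f(n)\le\log n!$.
\end{lemma}
{\bf Proof}\,
If the digraph has $\ell$ edges, the expected number of its embeddings in a random tournament with $n$ vertices is $2^{-\ell}\,n!/(n-k)!$. This must be at least $1$. \npf

\noindent
{\bf Proof of Proposition \ref{p2}:}\,
If an $n$-unavoidable digraph has $k\ge1$ vertices and at least $dk$ edges, then $dk\le k\log n$ by Lemma \ref{l41}. Thus $\rho(d)\ge2^d$. By Lemmas \ref{l22} and \ref{l23}, the digraph $B_{d+3}$ has more than $d\,m_{d+3}$ edges and is $2^{d+5}$-unavoidable. \npf

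\begin{lemma}
\label{l42}
For every $0<\epsilon<1$ and all sufficiently large $m$ we have $\sigma(m)\ge(1-\epsilon)m\log m$.
\end{lemma}
{\bf Proof}\,
Let $n=tm$ with $1\le t\le(1-\epsilon)\log m$. The centers of an $S_m$-factor are $t$ vertices such that every other vertex is dominated by one of them. The probability that a random tournament with $n$ vertices contains such a set is at most
$$
n^t\left(1-2^{-t}\right)^{n-t}\le\exp\left(t\ln n-t(m-1)m^{\epsilon-1}\right).
$$
Since $n\le m^2$, this is less than $1$ when $m$ is large. \npf

\section{Star factors}
Say that a set $C$ of vertices {\em covers} a vertex $y$ if $y\in C$ or some vertex of $C$ dominates $y$. By repeated halving, any $m$ vertices of a tournament can be covered by about $\log m$ vertices. However, these may have too few out-neighbors to be centers of stars. The next lemma shows that we can insist on large out-degree at little cost.

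\begin{lemma}
\label{l51}
Let $\lambda\ge2$ and $\eta=2^{-\lambda-1}$. Let $Y$ and $Z$ be sets of vertices of a tournament, not necessarily disjoint, with $|Z|\ge4$. For every positive integer $s$ there is a set $C\subseteq Y\cup Z$ with $|C|\le s+\lceil s/\lambda\rceil$ such that every vertex of $C$ has at least $\eta|Z|$ out-neighbors in $Z$, and $C$ covers all but at most $2^{-s}|Y|$ vertices of $Y$.
\end{lemma}
{\bf Proof}\,
Call a vertex {\em strong} if it has at least $\eta|Z|$ out-neighbors in $Z$, and {\em weak} otherwise. Every nonempty set of vertices has a member that covers at least half of the set. Applying this at most $s$ times to the uncovered strong vertices of $Y$, we cover all but a $2^{-s}$ fraction of the strong vertices of $Y$, using only strong vertices.

Suppose that $Z$ contains $w\ge1$ weak vertices. One of them dominates at least $(w-1)/2$ of the others, so $w<2\eta|Z|+1\le|Z|/2$. Hence the set $Z'$ of strong vertices of $Z$ always satisfies $|Z'|\ge|Z|/2$. A weak vertex does not belong to $Z'$, and it dominates fewer than $\eta|Z|\le2^{-\lambda}|Z'|$ vertices of $Z'$. All the other vertices of $Z'$ dominate it. By averaging, for any set of weak vertices some vertex of $Z'$ dominates all but a $2^{-\lambda}$ fraction of the set. Applying this $\lceil s/\lambda\rceil$ times, we cover all but a $2^{-s}$ fraction of the weak vertices of $Y$. \npf

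\noindent
{\bf Proof of Theorem \ref{t3}:}\,
The lower bound is Lemma \ref{l42}. For the upper bound, fix $0<\epsilon<1$ and put $\lambda=10/\epsilon$ and $\eta=2^{-\lambda-1}$. Let $m$ be sufficiently large in terms of $\epsilon$, and put
$$
L=\log m,\qquad t=\lceil(1+\epsilon)L\rceil,\qquad n=tm .
$$
We show that every tournament $T$ with $n$ vertices has an $S_m$-factor. Let $z$ be a vertex of maximum out-degree and let $Z$ be its set of out-neighbors, so that $|Z|\ge n/3$. The vertex $z$ will be the center of the last star. The proof has three steps.

\medskip
\noindent
{\em Step 1: the reserve.}
Apply Lemma \ref{l51} to the sets $Y=V(T)\setminus(Z\cup\{z\})$ and $Z$, with $s=\lceil\log t\rceil$. We obtain a set $C_0$, not containing $z$, of $k\le2\lceil\log t\rceil$ vertices. Let $Y_0$ be the set of vertices of $Y$ that $C_0$ does not cover. Then $|Y_0|\le|Y|/t<m$.

Every vertex of $C_0$ has at least $\eta n/3\ge km$ out-neighbors in $Z$. We can therefore greedily choose vertex-disjoint copies of $S_m$, one centered at each vertex of $C_0$, with all leaves in $Z$. Call these the {\em reserve stars}. They are disjoint from $Y_0$. By construction, every vertex outside $Y_0\cup C_0\cup\{z\}$ lies in $Z$ or is dominated by the center of a reserve star.

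\medskip
\noindent
{\em Step 2: using up $Y_0$.}
From now on, $W$ denotes the current set of vertices other than $z$ that lie in no star chosen so far. Put
$$
s=\left\lfloor\frac{\eta\epsilon L}{10}\right\rfloor,\qquad q=s+\left\lceil\frac{s}{\lambda}\right\rceil,\qquad J=\left\lceil\frac Ls\right\rceil .
$$
We perform $J$ rounds. Each round adds at most $q$ stars and multiplies $|Y_0\cap W|$ by at most $2^{-s}$.

As $m$ is large, we have $q\le(1+\epsilon/5)s$ and $k+1\le\epsilon L/6$. Also $Js\le L+s\le(1+\epsilon/10)L$, and so $Jq\le(1+\epsilon/3)L$. It follows that throughout the rounds
$$
|W|\ge(t-k-1-Jq)m\ge\frac{\epsilon Lm}{2},\qquad\mbox{and hence}\qquad\eta|W|\ge5sm\ge qm .
$$

To perform a round, apply Lemma \ref{l51} with $Y_0\cap W$ in the role of $Y$ and $W$ in the role of $Z$. We get a set $C\subseteq W$ of at most $q$ centers, each with at least $qm$ out-neighbors in $W$. Make each covered vertex of $(Y_0\cap W)\setminus C$ a leaf of some center that dominates it. No center receives more than $m-1$ leaves, because $|Y_0|<m$. Then add leaves from $W$, one at a time, until each center has exactly $m-1$. This is possible, since fewer than $qm$ vertices of $W$ are in use as long as some star is incomplete. The new stars contain all the covered vertices of $Y_0\cap W$, so the round has the required effect.

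After the last round, $|Y_0\cap W|\le2^{-Js}|Y_0|<1$. Thus $W$ is now disjoint from $Y_0$.

\medskip
\noindent
{\em Step 3: the last star.}
We have $|W|\equiv m-1\pmod m$. As long as $|W|\ge2m-1$, some vertex of $W$ has at least $m-1$ out-neighbors in $W$, and we remove another star. We end with $|W|=m-1$.

The set $W$ is disjoint from $Y_0\cup C_0\cup\{z\}$. Hence every $w\in W\setminus Z$ is dominated by the center of a reserve star. Make $w$ a leaf of that star, and in exchange move one of its original leaves to $W$. There are at most $m-1$ exchanges in all, so no reserve star runs out of original leaves. All original leaves lie in $Z$. After the exchanges we therefore have $W\subseteq Z$, and $W\cup\{z\}$ is the last star of the factor.

This proves that $\sigma(m)\le\lceil(1+\epsilon)\log m\rceil m$ for all large $m$. \npf

\section{Concluding remarks and open problems}
\begin{itemize}
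\item
Theorem \ref{t1} determines the order of the second term of $f(n)$ and $g(n)$, but not its coefficient. For large $n$, our bounds place $(n\log n-f(n))/n$ between $1.44$ and $6.95$. We do not know whether this ratio converges. In particular, is $f(n)=\log n!-o(n)$?
\item
Small components are enough for the bound on $f(n)$. For large $h$, let $j$ be the least integer with $2^j\ge h^2$. Start from $B_{2j}$ and apply the operation $C(\cdot,1)$ a further $h-2j$ times. By Lemmas \ref{l21} and \ref{l23} the result is $2^{h+2}$-unavoidable. It has between $h^2$ and $8h^2+h$ vertices. The new vertices add at most $h^2$ to the sum of the heights, so there are at least $h-\frac72$ edges per vertex. Using these digraphs in Lemma \ref{l31} gives an $n$-unavoidable digraph with at least $n\log n-8n$ edges whose components have $O(\log^2n)$ vertices. Can $n\log n-O(n)$ edges be attained with maximum degree $O(\log n)$?
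\item
It is natural to ask whether Theorem \ref{t3} describes the worst case among all trees. That is, given $\epsilon>0$ and a large $m$, does every tournament whose order is a multiple of $m$ and at least $(1+\epsilon)m\log m$ have an $H$-factor, for every oriented tree $H$ with $m$ vertices?
\end{itemize}

\end{document}
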